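\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,times,hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\MM}{\mathfrak M}
\newcommand{\NN}{\mathfrak N}
\newcommand{\RR}{\mathcal R}
\newcommand{\FF}{\mathcal F}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Setting}[Theorem]{Setting}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\baselineskip=16pt

\title[Unique factorization and Sally's Conjecture]
{Unique factorization and the generalized Sally Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 {\em Mathematics Subject Classification}. Primary 13A30; Secondary 13C15, 13C40, 13H10.}

\begin{abstract}
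We give a short proof of the generalized version of Sally's conjecture due to Mantero and Xie. The extended Rees algebra is written as the quotient of a module of large depth by a submodule that has rank one over a polynomial ring, and unique factorization forces this submodule to be locally free. The argument needs no reduction to dimension two, Ratliff-Rush closures, Hilbert coefficients or bounds on reduction numbers. It does not assume the $\m$-primary case, and it removes two hypotheses from the theorem. We also reprove that a $j$-stretched ideal whose reduction number equals its index of nilpotency has a Cohen-Macaulay associated graded ring. The converse, stated by Mantero and Xie, holds for $\m$-primary ideals, but we show that it is false in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d$, and let $I$ be an ideal with minimal reduction $J$. The associated graded ring $\gr_I(R)=\bigoplus_{n\geq 0}I^n/I^{n+1}$ need not inherit any depth from $R$, and one looks for numerical conditions on $I$ and $J$ under which it does.

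The model for such results is Sally's conjecture \cite{S2}: if $\lambda(\m^2/J\m)=1$, then $\depth \gr_\m(R)\geq d-1$. It was settled by Rossi and Valla \cite{RV1} and by Wang \cite{W}. Following work of Huckaba \cite{H}, the same bound was obtained by Corso, Polini and Vaz Pinto \cite{CPV}, Elias \cite{E} and Rossi \cite{R} for every $\m$-primary ideal such that, for some $p\geq 1$,
\begin{equation}\label{hyp}
J\cap I^{n+1}=JI^n \ \text{ for } 0\leq n\leq p-1,\qquad\text{and}\qquad \lambda(I^{p+1}/JI^p)\leq 1.
\end{equation}
Using residual intersections, Polini and Xie \cite{PX} treated the case $p=1$ for ideals that are not $\m$-primary. Mantero and Xie then introduced $j$-stretched ideals and proved the bound for them for every $p$ \cite[Theorem~4.6]{MX}. This is their generalized Sally conjecture.

The proofs in \cite{CPV}, \cite{PX} and \cite{MX} follow the plan of Rossi and Valla. One cuts down to dimension two, computes the Hilbert coefficient $e_1$ from both the adic and the Ratliff-Rush filtration, and feeds the result into a determinantal bound for the reduction number. This shows that the reduction number survives one more hyperplane section. That in turn produces a regular element, and the conclusion is lifted back to dimension $d$. In \cite{MX}, both the bound and the entire $\m$-primary case are quoted from \cite[Theorems~4.2 and 4.4]{RV}.

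\medskip

The proof given here (Theorem \ref{Sally}) uses none of these steps. The first half of \eqref{hyp} implies that the extended Rees module $\FF$ of the filtration
$$R\supseteq I\supseteq\cdots\supseteq I^p\supseteq JI^p\supseteq J^2I^p\supseteq\cdots$$
has depth at least $d+1$. The second half implies that the extended Rees algebra $\RR$ of $I$ is generated from $\FF$ by the powers of a single element $at$. Adjoin to $\FF$ a variable $z$ standing for $at$, and impose only the relations that are linear in $z$. The resulting module $X$ has depth at least $d+1$, and it maps onto $\RR$. By long division, the kernel has rank one over a polynomial ring in $d+1$ variables. By unique factorization, it is locally free. Hence $\depth\RR\geq d$, which is the desired bound. We call this argument the Adjunction Lemma. The hypotheses of \cite{MX} that $I$ be $j$-stretched and that $\depth R/I\geq\min\{\dim R/I,1\}$ turn out to be unnecessary.

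Several ingredients have earlier sources. The filtration above underlies Vaz Pinto's filtration of the Sally module \cite{V}. Showing that a rank one kernel is free, by depth counting and factoriality, is a device of Polini \cite{P}, extended by Colom\'e-Nin and Elias \cite[Theorem~3.1]{CE}. They apply it to layers of the Sally module, over a polynomial ring in $d$ variables, and \cite{CE} obtains in this way a weak form of Sally's conjecture. Multiplication by one element $at$ already drives the determinantal argument of \cite{RV1}. Recently Kumashiro \cite{K} lifted it to an endomorphism of the Sally module, for $\m$-primary ideals in rings with a coefficient field, and proved Rossi's bound on reduction numbers in equicharacteristic zero by the Cayley-Hamilton theorem. What we have not found elsewhere is the use of the module $X$, a variant of the characteristic exact sequence of an endomorphism, which gathers all the remaining relations into one module of rank one.

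The other main result of Mantero and Xie \cite[Theorem~4.1]{MX}, modelled on theorems of Sally \cite{S1} and Rossi and Valla \cite{RV2}, asserts that for a $j$-stretched ideal the ring $\gr_I(R)$ is Cohen-Macaulay exactly when the reduction number equals the index of nilpotency. This statement cannot be proved in full, because one implication is false. In Theorem \ref{CM} we prove that the numerical condition is sufficient, and that it is necessary when $I$ is $\m$-primary. Example \ref{counter} shows that it is not necessary in general.

\medskip

Section 2 fixes the notation and lists the facts that we quote. Section 3 contains the Adjunction Lemma and a Valabrega-Valla criterion under residual assumptions. Section 4 contains the two theorems, whose proofs are independent of each other, and two examples. All references to \cite{MX} are to the arXiv version of January 2014.

\section{Definitions and Setting}

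We write $\lambda$ for length and give the zero module infinite depth. Besides the depth lemma for short exact sequences, we use the standard inequality
\begin{equation}\label{loc}
\depth N\leq \depth N_\q+\dim S/\q,
\end{equation}
valid for a finite module $N$ and a prime $\q$ of a Noetherian local ring $S$. In particular, $\dim S/\q\geq\depth N$ for every associated prime $\q$ of $N$.

Let $I$ be a proper ideal of a Cohen-Macaulay local ring $(R,\m,k)$ of dimension $d\geq 1$, with $k$ infinite.
\begin{itemize}
\item For a reduction $J$ of $I$, set $r_J(I)=\min\{n\mid I^{n+1}=JI^n\}$ and $s_J(I)=\min\{n\mid I^{n+1}\subseteq J\}$. The {\em reduction number} $r(I)$ is the least $r_J(I)$ over all minimal reductions, and $\ell(I)$ is the analytic spread.
\item $I$ satisfies $G_d$ if $I_\p$ is generated by $\dim R_\p$ elements for every prime $\p\supseteq I$ other than $\m$.
\item Let $H\subseteq I$ be generated by $i$ elements. Then $H:I$ is an {\em $i$-residual intersection} if $H_\p=I_\p$ for all primes of height less than $i$. It is {\em geometric} if this also holds for the primes of height $i$ that contain $I$.
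\item $I$ satisfies $AN^-_{d-2}$ if $R/(H:I)$ is Cohen-Macaulay for all geometric $i$-residual intersections with $0\leq i\leq d-2$.
\item A statement holds for {\em general} elements $x_1,\ldots,x_d$ of $I$ if it holds whenever their coefficients, with respect to fixed generators of $I$, reduce modulo $\m$ to a point of a suitable dense Zariski open set.
\end{itemize}

\begin{Setting}\label{set}
Let $R$ and $I$ be as above. Assume that $\ell(I)=d$ and that $I$ satisfies $G_d$ and $AN^-_{d-2}$. Let $x_1,\ldots,x_d$ be general elements of $I$, and set
$$J_i=(x_1,\ldots,x_i),\qquad J=J_d,\qquad L_i=J_i:I,\qquad G=\gr_I(R).$$
\end{Setting}

Every $\m$-primary ideal satisfies these assumptions, so they cover both cases of \cite[Setting~3.3]{MX}. We quote two facts about general elements.
\begin{itemize}
\item[(G1)] $J$ is a minimal reduction with $r_J(I)=r(I)$ \cite[Corollary~2.2]{T}. Moreover $x_1$ is superficial, that is, its class $x_1^*\in I/I^2$ acts injectively on $G$ in large degrees \cite[Corollary~2.5]{X}.
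\item[(G2)] $L_i$ is an $i$-residual intersection for $i\leq d$, and it is geometric for $i<d$ (\cite{U}, \cite[Lemma~3.1]{PX}).
\end{itemize}

The next two notions, from \cite{MX}, are not needed for Theorem \ref{Sally}. Let bars denote images in $\overline R=R/(J_{d-1}:I^\infty)$. The ideal $I$ is {\em $j$-stretched} if $\lambda\big(\overline I^2/(x_d\overline I+\overline I^3)\big)\leq 1$ for general $x_1,\ldots,x_d$. It has {\em index of nilpotency} $K$ if $s_J(I)=K$ for general $x_1,\ldots,x_d$.

Finally, the depth of a finite graded module over $R[Jt,t^{-1}]$ is always taken at the homogeneous maximal ideal $(\m,Jt,t^{-1})$. For $G$ this is the usual depth, because $J$ is a reduction of $I$.

\section{Depth of Rees modules}

We begin with the lemma that carries the proof of Sally's conjecture. It involves neither ideals of $R$ nor gradings.

\begin{Lemma}[Adjunction Lemma]\label{adj}
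Let $(A,\MM)$ be a Noetherian local ring and $\n$ an ideal such that $B=A/\n$ is regular of dimension $d$. Let $M$ be a finite $A$-module on which some element of $\n$ is regular. Let $\varphi$ be an endomorphism of $M$ and $F\subseteq M$ a submodule such that
$$\depth F\geq d+1,\qquad (F+\varphi F)/F\cong B,\qquad M=\textstyle\sum_{j\geq 0}\varphi^jF.$$
Then $\depth M\geq d$.
\end{Lemma}

\begin{proof}
Set $F'=\{f\in F\mid \varphi f\in F\}$. The map $\varphi$ gives an isomorphism $F/F'\cong B$, which we fix. In particular $\depth F'\geq d+1$. Let a variable $z$ act on $M$ as $\varphi$, and define finite $A[z]$-modules $X$ and $Y$ by the exact sequences
$$0\to F'[z]\xrightarrow{\ z-\varphi\ }F[z]\to X\to 0,\qquad\quad 0\to Y\to X\to M\to 0,$$
where $X\to M$ sends the class of $fz^j$ to $\varphi^jf$.

Since $M$ is finite over $A$, it suffices to prove $\depth M_\NN\geq d$ for each maximal ideal $\NN$ of $A[z]$ containing $\MM$. Both $F'[z]_\NN$ and $F[z]_\NN$ have depth at least $d+2$, so
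$$\depth X_\NN\geq d+1.$$
Thus it is enough to show that $\depth Y_\NN\geq d+1$. We may assume $Y\neq 0$.

\medskip
\noindent{\bf Claim 1.} {\em $\n Y=0$, and $Y$ is torsion-free of rank one over $B[z]$.}
\smallskip

Define the degree of a nonzero $y\in Y$ to be the least degree of a representative in $F[z]$. It is positive, because $F$ embeds in $M$. A term $fz^j$ with $f\in F'$ and $j\geq 1$ may be replaced by $(\varphi f)z^{j-1}$. Hence the leading coefficient of a representative of least degree has nonzero image in $F/F'=B$. On the other hand, a polynomial whose leading coefficient is not in $F'$ is nonzero in $X$. As $B$ is a domain, it follows that
\begin{equation}\label{inj}
\text{every $h\in A[z]$ with leading coefficient outside $\n$ is regular on $Y$.}
\end{equation}

Choose a nonzero $y_0\in Y$ of least degree $s$, and let $c\in A\setminus\n$ represent its leading coefficient in $B$. The elements of $\n y_0$ have representatives of degree less than $s$, so $\n y_0=0$. If $y\in Y$ has degree $j$ and its leading coefficient is represented by $c'\in A$, then $cy-c'z^{j-s}y_0$ is zero or has degree less than $j$. Repeating this, we find $c^ey\in A[z]y_0$ for some $e$. Then $c^e\n y=0$, and $\n y=0$ by \eqref{inj}. So $Y$ is a $B[z]$-module. It is torsion-free by \eqref{inj}, and it becomes cyclic once $c$ is inverted.

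\medskip
\noindent{\bf Claim 2.} {\em $Y_\NN$ is isomorphic to $C=B[z]_\NN$.}
\smallskip

The ring $C$ is regular local of dimension $d+1$, hence factorial. By Claim 1, $Y_\NN$ is isomorphic to a nonzero ideal $\mathfrak a$ of $C$. After dividing by a greatest common divisor, we may assume that $\mathfrak a$ lies in no prime of height one. Suppose $\mathfrak a\neq C$, and let $\q$ be a minimal prime of $\mathfrak a$. Then $\depth C_\q\geq 2$ and $(C/\mathfrak a)_\q$ has finite nonzero length, so $\depth Y_\q=1$.

Now regard $\q$ as a prime of $A[z]_\NN$ containing $\n$. We have $\depth M_\q\geq 1$ by hypothesis. Since $\dim C/\q\leq d-1$, we also have $\depth X_\q\geq 2$ by \eqref{loc}. The depth lemma gives $\depth Y_\q\geq 2$, a contradiction. This proves Claim 2, and so $\depth Y_\NN=d+1$.
\end{proof}

To apply the lemma we need a module of depth $d+1$. For $\m$-primary ideals it is supplied by the criterion of Valabrega and Valla \cite{VV}, in its form for filtrations. The rest of this section extends that criterion to Setting \ref{set}. The required properties of residual intersections go back to Ulrich \cite[1.7]{U} (see also \cite{JU}), and we include their proof.

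\begin{Lemma}\label{res}
In Setting \ref{set}, for $0\leq i<d$ one has
\begin{itemize}
\item[(a)] $L_i=J_i:x_{i+1}=J_i:I^\infty$ and $L_i\cap I=J_i$;
\item[(b)] $\depth L_i/J_i\geq d-i$.
\end{itemize}
\end{Lemma}

\begin{proof}
Assume $\depth R/J_i\geq d-i$, which is true for $i=0$. We deduce (a), (b) and $\depth R/J_{i+1}\geq d-i-1$, so that the lemma follows by induction. Write $x=x_{i+1}$.

An associated prime $\p$ of $R/J_i$ has height at most $i$. By (G2), either $\p\supseteq I$ and $I_\p=(J_i)_\p$, or $(J_{i+1})_\p=R_\p$ and so $x\notin\p$. In both cases the submodule $((J_i:x)\cap I)/J_i$ of $R/J_i$ vanishes at $\p$. Hence $(J_i:x)\cap I=J_i$, and therefore $J_i:x=L_i$. If $rx\in L_i$, then $rx\in L_i\cap I=J_i$, so $r\in L_i$. Thus $x$ is regular on $R/L_i$, and (a) follows.

Multiplication by $x$ gives an exact sequence
$$0\to R/L_i\to R/J_i\to R/J_{i+1}\to 0.$$
We have $\depth R/L_i\geq d-i$. For $i=d-1$ this holds because $x$ is regular on $R/L_i$. For $i\leq d-2$ it holds because $R/L_i$ is Cohen-Macaulay and embeds in $R/J_i$. The depth lemma now gives the bounds for $R/J_{i+1}$ and for $L_i/J_i=\ker(R/J_i\to R/L_i)$.
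\end{proof}

The next proposition adapts to filtrations the argument used for the powers of $I$ in \cite[Section~3]{PX} and \cite[Theorem~4.1]{MX}.

\begin{Proposition}\label{VV}
In Setting \ref{set}, let $R=F_0\supseteq F_1=I\supseteq F_2\supseteq\cdots$ be ideals with $J\cap F_{n+1}=JF_n$ for all $n\geq 0$ and $F_{n+1}=JF_n$ for $n\gg0$. Then the $R[Jt,t^{-1}]$-module $D=\bigoplus_{n\geq 0}F_n/F_{n+1}$ has depth at least $d$, and $x_1t$ is regular on $D_+$.
\end{Proposition}

\begin{proof}
First we show that
\begin{equation}\label{partial}
J_i\cap F_{n+1}=J_iF_n\qquad\text{for } 0\leq i\leq d \text{ and } n\geq 0.
\end{equation}
This is clear if $n=0$ or $i=d$. Otherwise, ascending induction on $n$, descending induction on $i$ and Lemma \ref{res}(a) give
\begin{align*}
J_i\cap F_{n+1}&=J_i\cap J_{i+1}F_n=J_iF_n+x_{i+1}(L_i\cap F_n)\\
&=J_iF_n+x_{i+1}(J_i\cap F_n)=J_iF_n+x_{i+1}J_iF_{n-1}=J_iF_n.
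\end{align*}

Set $D^{(i)}=D/(x_1t,\ldots,x_it)D$. Fix $i<d$, and let $N$ be the kernel of $T=x_{i+1}t$ on $D^{(i)}$. If $r\in F_n$ represents an element of $N_n$, then $x_{i+1}r\in J_i+F_{n+2}$. By \eqref{partial} for $J_{i+1}$ we get $x_{i+1}r\in J_i+x_{i+1}F_{n+1}$, and so $r\in F_{n+1}+L_i\cap F_n$. For $n\geq 1$ we have $L_i\cap F_n=J_i\cap F_n=J_iF_{n-1}$, whence $N_n=0$. Therefore
$$N=N_0=(L_i+I)/I\cong L_i/J_i,$$
and $\depth N\geq d-i$ by Lemma \ref{res}(b). The case $i=0$ shows that $x_1t$ is regular on $D_+$.

We now prove $\depth D^{(i)}\geq d-i$ by descending induction, the case $i=d$ being trivial. For reasons of degree, $N\cap TD^{(i)}=0$. Hence $T$ is regular on $E=D^{(i)}/N$, and there is an exact sequence
$$0\to N\to D^{(i+1)}\to E/TE\to 0.$$
It gives $\depth E/TE\geq d-i-1$, so $\depth E\geq d-i$. As $\depth N\geq d-i$ as well, we obtain $\depth D^{(i)}\geq d-i$.
\end{proof}

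\section{Cohen-Macaulay and almost Cohen-Macaulay associated graded rings}

We treat the Cohen-Macaulay property first. A reader interested only in Sally's conjecture may go directly to Theorem \ref{Sally}.

\begin{Theorem}[cf.\ {\cite[Theorem~4.1]{MX}}]\label{CM}
In Setting \ref{set}, assume that $I$ is $\m$-primary or that $\depth R/I\geq 1$. Let $I$ be $j$-stretched with index of nilpotency $K$, and consider the conditions
\begin{itemize}
\item[(a)] $G$ is Cohen-Macaulay;
\item[(b)] $r(I)=K$;
\item[(c)] $I^{K+1}=HI^K$ for some minimal reduction $H$ of $I$.
\end{itemize}
Then {\rm (b)} and {\rm (c)} are equivalent, and they imply {\rm (a)}. If $I$ is $\m$-primary, all three are equivalent.
\end{Theorem}

\begin{proof}
We have $K\leq r_J(I)=r(I)$ by (G1), while (c) says that $r(I)\leq K$. So (b) and (c) are equivalent. If $I$ is $\m$-primary and $G$ is Cohen-Macaulay, then the parameters $x_1^*,\ldots,x_d^*$ form a regular sequence on $G$. This forces $J\cap I^{n+1}=JI^n$ for all $n$ \cite[Corollary~2.7]{VV}, and the case $n=K$ gives (c).

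Now assume (b). The first claim follows \cite[Section~2]{RV2} and \cite[Section~3]{MX}.

\medskip
\noindent{\bf Claim 1.} {\em In any Noetherian local ring, if $J$ is a reduction of $I$ with $s_J(I)=r_J(I)=K$ and $\lambda(I^2/(JI+I^3))\leq 1$, then $J\cap I^{n+1}=JI^n$ for all $n\geq 0$.}
\smallskip

This is clear for $n=0$ and for $n\geq K$, so let $1\leq n<K$. By Nakayama's Lemma, $I^2=JI+(ab)$ with $a,b\in I$. Hence $a^{n-1}$ maps $I^2/(JI+I^3)$ onto $I^{n+1}/(JI^n+I^{n+2})$, which thus has length at most one. The image of $J\cap I^{n+1}$ in this module is a proper submodule, since otherwise $I^{n+1}\subseteq J$ by Nakayama's Lemma. So the image is zero, that is, $J\cap I^{n+1}=JI^n+J\cap I^{n+2}$. The claim follows by descending induction on $n$.

\medskip
\noindent{\bf Claim 2.} $J_{d-1}\cap I^2\subseteq JI$.
\smallskip

Suppose $I$ is $\m$-primary, and let $J^{(j)}=(x_i\mid i\neq j)$. Shrinking the open set, we may assume that every permutation of $x_1,\ldots,x_d$ satisfies the inequality defining $j$-stretchedness. Claim 1 then applies in each ring $R/J^{(j)}$ and gives $J\cap I^2\subseteq J^{(j)}+x_jI$. Since $x_j$ is regular on $R/J^{(j)}$, a relation $\sum r_ix_i\in I^2$ forces $r_j\in I$ for every $j$. Thus $J\cap I^2=JI$.

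Suppose instead that $\depth R/I\geq 1$ (compare \cite[Lemma~3.2]{PX}). For $i<d$, Lemma \ref{res}(a) gives $J_i\cap J_{i+1}I=J_iI+x_{i+1}(L_i\cap I)=J_iI$, and hence exact sequences
\begin{gather*}
0\to L_i/J_i\to R/I\to R/(L_i+I)\to 0,\\
0\to J_i/J_iI\to J_{i+1}/J_{i+1}I\to R/(L_i+I)\to 0.
\end{gather*}
By the first sequence and Lemma \ref{res}(b), $R/(L_i+I)$ has positive depth for $i\leq d-2$. By the second and induction, so does $J_{d-1}/J_{d-1}I$. Its submodule $(J_{d-1}\cap I^2)/J_{d-1}I$ has finite length, because $J_{d-1}\cap JI=J_{d-1}I$ and $I_\p=J_\p$ for $\p\neq\m$. So this submodule is zero, which proves Claim 2.

\medskip

By Lemma \ref{res}(a) and Claim 2, $(J_{d-1}:I^\infty)\cap I^2\subseteq JI$. Therefore $I^2/(JI+I^3)\cong \overline I^2/(x_d\overline I+\overline I^3)$, and Claim 1 applies in $R$. Now Proposition \ref{VV}, with $F_n=I^n$, gives (a).
\end{proof}

We come to the main theorem. It contains \cite[Theorem~4.6]{MX}, where $I$ is also assumed to be $j$-stretched with $\depth R/I\geq\min\{\dim R/I,1\}$. The condition $d\geq 2$ in part (i) is implicit there, as the induction starts at $d=2$, and it is needed by Example \ref{dim1}. The case $I=\m$, $p=1$ is Sally's original conjecture.

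\begin{Theorem}[Generalized Sally Conjecture]\label{Sally}
In Setting \ref{set}, assume that for some integer $p\geq 1$
\begin{itemize}
\item[(a)] $J\cap I^{n+1}=JI^n$ for $0\leq n\leq p-1$;
\item[(b)] $\lambda(I^{p+1}/JI^p)\leq 1$.
\end{itemize}
Then
\begin{itemize}
\item[(i)] if $d\geq 2$, the element $x_1^*$ is regular on $G_+$;
\item[(ii)] $\depth G\geq d-1$.
\end{itemize}
\end{Theorem}

\begin{proof}
Set $u=t^{-1}$, $A=R[Jt,u]$ and $\n=(\m,u)A$. Since $J$ is generated by $d=\ell(J)$ elements, $B=A/\n=\bigoplus_{n\geq 0} J^n/\m J^n$ is a polynomial ring in $d$ variables over $k$. Let $F_n=I^n$ for $n\leq p$ (so $F_n=R$ for $n\leq 0$), and let $F_n=J^{n-p}I^p$ for $n\geq p$. Consider the finite $A$-modules
$$\FF=\bigoplus_{n\in\mathbb Z}F_nt^n\ \subseteq\ \RR=R[It,u].$$
The element $u$ is regular on both, and $\RR/u\RR=G$. By (a), we have $J\cap F_{n+1}=JF_n$ for all $n\geq 0$. Proposition \ref{VV} shows that $D=\FF/u\FF$ has depth at least $d$, so $\depth\FF\geq d+1$.

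We first prove (ii). If $I^{p+1}=JI^p$, then $G=D$ and we are done. Otherwise, by (b), there are $a\in I$ and $b\in I^p$ with
$$I^{p+1}=JI^p+(ab),\qquad ab\notin JI^p,\qquad \m ab\subseteq JI^p.$$
Let $\varphi$ be multiplication by $at$ on $\RR$. For $n\geq p$ we have $I^{n+1}=JI^n+aI^n$, so $\RR=\sum_j\varphi^j\FF$. The module $\FF$ is generated in degrees at most $p$. Hence $Q=(\FF+\varphi\FF)/\FF$ is generated by the class of $abt^{p+1}$, which is nonzero and is killed by $\n$. Multiplication by $u$ embeds $Q$ in $D$, so $\dim Q\geq\depth D\geq d$. A cyclic module of dimension $d$ over the $d$-dimensional domain $B$ is free, and thus $Q\cong B$.

After localizing at the homogeneous maximal ideal of $A$, Lemma \ref{adj} gives $\depth\RR\geq d$. Therefore $\depth G\geq d-1$.

For (i), let $Z=0:_{G_+}x_1^*$. At a prime $\p\neq\m$ of $R$ we have $\FF_\p=\RR_\p$ by (b), so $Z_\p=0$ by Proposition \ref{VV}. Also $Z$ vanishes in large degrees, by (G1). Hence $Z$ is a submodule of $G$ of finite length. If $d\geq 2$, then $\depth G\geq 1$ by (ii), and so $Z=0$.
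\end{proof}

We end with two examples showing that the restrictions in these theorems cannot be removed. In both, $k$ is an infinite field. The first contradicts the implication (a)$\Rightarrow$(b) of \cite[Theorem~4.1]{MX}.

\begin{Example}\label{counter}
Let $R=k[\![x,y,z]\!]/(y^2-xz,\ x^3-yz)$ and $I=(x,y)$. Then $I$ satisfies the assumptions of Theorem \ref{CM} and $G$ is Cohen-Macaulay, but $r(I)=2$ and $K=1$.
\end{Example}

\begin{proof}
The ring $R$ is a complete intersection of dimension one, and $R/I=k[\![z]\!]$ has depth one. Since $zI\subseteq I^2$, the localization of $I$ at the prime $I$ is zero. So $G_1$ holds, and $AN^-_{-1}$ is vacuous.

We have $y^3=xyz=x^4$, so $G$ is a quotient of $P=k[\![z]\!][U,V]/(zU,zV,V^3)$, with $U\mapsto x^*$ and $V\mapsto y^*$. For $n\geq 1$, the monomials $U^{n-j}V^j$ with $0\leq j\leq\min\{n,2\}$ form a $k$-basis of $P_n$. The map $R\to k[\![\tau]\!]$ given by $(x,y,z)\mapsto(\tau^3,\tau^4,\tau^5)$ sends $x^{n-j}y^j$ to $\tau^{3n+j}$ and sends $I^{n+1}$ into $(\tau^{3n+3})$. So these monomials stay independent in $G_n$, and $G=P$. This ring embeds in $k[\![z]\!]\times k[U,V]/(V^3)$. Hence $z+U$ is regular on it, and $G$ is Cohen-Macaulay.

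From $G=P$ we read off that $\ell(I)=1$, that the minimal reductions are the ideals $J=(x-\gamma y)$ with $\gamma\in R$, that $r_J(I)=2$, and that $\lambda(I^2/(JI+I^3))=1$. In particular $I$ is $j$-stretched. In $R/J$ we have $y^2=\gamma yz=\gamma x^3=\gamma^4y^3$, so $y^2=0$. Thus $I^2\subseteq J\neq I$, and $K=1$.
\end{proof}

In \cite[Corollary~3.6]{MX} the index of nilpotency is identified with $1+\lambda(\overline I^2/x_d\overline I)$. Taking this number as the definition of $K$ does not restore the equivalence. Indeed, for $I=(\tau^3,\tau^4)$ in $k[\![\tau^3,\tau^4,\tau^5]\!]$ it equals $2=r(I)$, while the class of $\tau^5$ in $R/I$ is a nonzero socle element of $G$.

\begin{Example}\label{dim1}
Let $R=k[\![\tau^4,\tau^5,\tau^{11}]\!]$ and $I=\m$. Then $\lambda(\m^2/J\m)=4-3=1$, so the hypotheses of Theorem \ref{Sally} hold with $d=p=1$. Since $\tau^{11}\notin\m^2$ and $\tau^{11}\m\subseteq\m^3$, no element of degree one is regular on $G_+$.
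\end{Example}

\end{document}
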